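\documentclass[11pt,reqno]{amsart}
\usepackage[left=3.2cm,right=3.2cm,bottom=4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\partial}
\newcommand{\dif}{\,\textup{d}}
\newcommand{\loc}{\textup{loc}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[A direct construction of expanders]{A direct construction of expanding harmonic map flows to hemispheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of X. Li: for $3\leqslant n\leqslant 6$, every regular 0-homogeneous map from $\R^n$ to a closed hemisphere is the initial value of a smooth self-expanding harmonic map flow. We minimize the weighted energy on large balls. A single one-sided radial variation bounds both the energy of the minimizers and their distance to the initial map. The same argument gives Li's partially regular expanders for $n\geqslant7$, and it produces an energy minimizing expander for every closed target manifold.
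\end{abstract}

\maketitle

\section{Introduction}
Let $M\subset\R^L$ be a smooth closed submanifold with second fundamental form $A$, and let $n\geqslant3$. The energy of a map $v\in W^{1,2}_{\loc}(\R^n,M)$ on a bounded domain $\Omega$ is
$$E_\Omega(v)=\int_\Omega|\nabla v|^2\dif x.$$
A \textbf{harmonic map flow starting from} $u_0$ is a map $u:\R^n\times(0,\infty)\to M$ which solves
\begin{equation}\label{eq: flow}
\p_tu=\Delta u+A_u(\nabla u,\nabla u),
\end{equation}
has trace $u_0$ at $t=0$, and satisfies $u(\cdot,t)\to u_0$ strongly in $W^{1,2}_{\loc}$ as $t\to0$. It is \textbf{expanding} if $u(x,t)=U(x/\sqrt t)$ for some map $U$, and \textbf{non-trivial} if it depends on $t$. The natural initial values for expanding flows are the \textbf{regular 0-homogeneous maps}, that is, the maps $u_0(x)=u_0(x/|x|)$ with smooth restriction to $\p B_1$. They belong to $W^{1,2}_{\loc}$ because $n\geqslant3$.

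Struwe \cite{StruweQuestion} asked whether the monotonicity formula, or the parabolic stationary condition of Feldman \cite{Feldman}, singles out one weak solution of \eqref{eq: flow} for each initial map. A non-trivial expanding flow with these properties, starting from a stationary harmonic map, shows that the answer is no. X. Li \cite{Li} obtained a large class of such examples from the two theorems below, in which $\overline{S^m_+}=\lbrace y\in S^m:y_{m+1}\geqslant0\rbrace$. Our purpose is to give a simpler proof of both.

\begin{thm}[{Li \cite[Theorem 1.1]{Li}}]\label{thm: low}
Let $3\leqslant n\leqslant6$ and let $u_0:\R^n\to\overline{S^m_+}$ be a regular 0-homogeneous map. Then some expanding harmonic map flow starting from $u_0$ belongs to $C^\infty(\R^n\times[0,\infty)\setminus\lbrace(0,0)\rbrace,\overline{S^m_+})$.
\end{thm}

\begin{thm}[{Li \cite[Theorem 1.3]{Li}}]\label{thm: high}
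Let $n\geqslant7$ and let $u_0:\R^n\to\overline{S^m_+}$ be a regular 0-homogeneous map. Then there is a weak expanding harmonic map flow $u\in W^{1,2}_{\loc}(\R^n\times(0,\infty),\overline{S^m_+})$ starting from $u_0$, which satisfies the parabolic stationary condition and is smooth near $(\R^n\setminus\lbrace0\rbrace)\times\lbrace0\rbrace$. The singular set of $u(\cdot,1)$ is compact, has Hausdorff dimension at most $n-7$, and is finite if $n=7$. If $u_0$ is not energy minimizing, then $u$ is non-trivial.
\end{thm}

In terms of the profile $U$, called an \textbf{expander}, equation \eqref{eq: flow} reads
\begin{equation}\label{eq: expander}
\Delta U+\tfrac12\nabla_xU+A_U(\nabla U,\nabla U)=0.
\end{equation}
Here and below $\nabla_X=X^i\p_i$, and repeated indices are summed. This is the Euler--Lagrange equation of the weighted energy
$$\E_\Omega(V)=\int_\Omega|\nabla V|^2e^{|x|^2/4}\dif x.$$
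We construct $U$ by minimizing $\E$. The construction makes no use of the geometry of the target, so we state it in general.

\begin{thm}\label{thm: general}
Let $n\geqslant3$ and let $u_0:\R^n\to M$ be a regular 0-homogeneous map. There is an $\E$-minimizing map $U\in W^{1,2}_{\loc}(\R^n,M)$ such that $u(x,t)=U(x/\sqrt t)$ has the following properties.
\begin{enumerate}
\item $u$ is a weak harmonic map flow starting from $u_0$, and it satisfies the parabolic stationary condition. For all $\rho,t>0$,
\begin{equation}\label{eq: initial}
E_{B_\rho}(u(\cdot,t))\leqslant E_{B_\rho}(u_0),\qquad \int_{B_\rho}|u(\cdot,t)-u_0|^2\dif x\leqslant\frac t2E_{B_\rho}(u_0).
\end{equation}
\item The singular set of $U$ is compact and has Hausdorff dimension at most $n-3$. With $u(\cdot,0)=u_0$, the map $u$ is smooth near $(\R^n\setminus\lbrace0\rbrace)\times\lbrace0\rbrace$.
\item If $u_0$ is not energy minimizing, then $u$ is non-trivial.
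\end{enumerate}
\end{thm}

By the classical regularity theory, minimizers with values in a closed hemisphere are smooth off a set of codimension seven. Theorems \ref{thm: low} and \ref{thm: high} will therefore follow in a few lines.

\begin{rmk}
The paper \cite{Li} also contains an existence and uniqueness theorem for flows into regular balls, which is the first step of its proof of Theorem \ref{thm: low}, and an application of Theorem \ref{thm: low} to bounded domains. We neither use nor reprove these two results.
\end{rmk}

\subsection{Related history on expanders}
Non-unique weak harmonic map flows were first found by Coron \cite{Coron}. Equivariant expanders and the resulting non-uniqueness were studied by Germain and Rupflin \cite{GermainRupflin} and by Germain, Ghoul and Miura \cite{GermainGhoulMiura}. Without symmetry, Deruelle and Lamm \cite{DeruelleLamm} used penalization and degree theory to construct weak expanders, smooth outside a compact set, for homotopically trivial Lipschitz data when $M$ is a hypersurface. For regular data, Theorem \ref{thm: general} removes both the topological assumption and the assumption on $M$. Deruelle \cite{Deruelle} obtained smooth expanders for non-positively curved targets.

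Minimizing a weighted functional is an old way to find expanders. For mean curvature flow, Ilmanen \cite[Lecture 2]{Ilmanen} minimized the weighted area on large balls and used barriers to keep the minimizers close to the given cone; see also Ding \cite{Ding}. Germain and Rupflin \cite{GermainRupflin} minimized a renormalized version of $\E$ among equivariant maps when $u_0$ is an equator map. We follow Ilmanen's scheme. What we add is Proposition \ref{prop: key}, an inequality of Pohozaev type which takes the place of the barriers. Pohozaev identities for smooth expanders appear in \cite[Section 4]{Deruelle}; see also \cite{DeruelleLamm}.

\subsection{Sketch of proofs}
Let $U_R$ minimize $\E_{B_R}$ among maps equal to $u_0$ outside $B_R$. Since $u_0$ is constant on rays, this constraint is preserved when we precompose with a diffeomorphism that moves each point outward along its ray. We thus get a first variation inequality for radial vector fields whose support may cross $\p B_R$. The field $|x|^{2-n}x$, truncated at both ends, yields \eqref{eq: initial} at $t=1$ for $U_R$ and all $\rho<R$. No regularity of $U_R$ is needed for this. Letting $R\to\infty$ gives a minimizing expander with the right initial value. Smoothness near $t=0$ then comes from the monotonicity and small energy arguments of Struwe \cite{Struwe}, as it does in \cite{DeruelleLamm,Li}. We include these arguments in full.

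For comparison, the proof in \cite{Li} first pushes $u_0$ into a regular ball and solves the parabolic problem there. This uses Jost's existence theorem \cite{Jost}, estimates derived from the blow-up analysis of Lin and Wang \cite{LinWang}, and Bethuel's approximation theorem \cite{Bethuel}. The solution is shown to be self-similar by the parabolic maximum principle of J\"ager and Kaul \cite{JagerKaul}. It is shown to be minimizing by their elliptic maximum principle and the theory of Hildebrandt, Kaul and Widman \cite{HKW}. Finally, a stability inequality gives the energy bound needed to remove the perturbation. In our proof the solution is self-similar and minimizing by construction, and Proposition \ref{prop: key} replaces all of these steps. The only nonlinear results we quote are the compactness and regularity theorems for minimizers, on which \cite{Li} relies as well.

\subsection{Organization of paper}
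Section \ref{sec: preliminaries} states the quoted results and records the standard consequences of the first variation formula. Section \ref{sec: existence} contains the key estimate and the proofs of the three theorems.

\section{Preliminaries}\label{sec: preliminaries}
The material of this section is classical; a general reference is \cite{LinWangBook}. Integrals with no specified domain are taken over $\R^n$.

\subsection{Minimizers of the weighted energy}
\begin{defn}
Let $\Omega\subset\R^n$ be open. A map $V\in W^{1,2}_{\loc}(\Omega,M)$ is \textbf{$\E$-minimizing} in $\Omega$ if $\E_{\Omega'}(V)\leqslant\E_{\Omega'}(W)$ whenever $\Omega'\Subset\Omega$ and $W\in W^{1,2}_{\loc}(\Omega,M)$ agrees with $V$ outside $\Omega'$. With $E$ in place of $\E$, we call $V$ \textbf{energy minimizing}. The \textbf{singular set} of $V$ is the complement in $\Omega$ of the largest open set on which $V$ is smooth.
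\end{defn}

The functional $\E$ is the Dirichlet energy of the smooth metric $g=e^{\frac{|x|^2}{2(n-2)}}\delta$, where $\delta$ is the Euclidean metric. So $\E$-minimizing maps are minimizing harmonic maps with respect to $g$. They solve \eqref{eq: expander} weakly, and the following results apply to them.

\begin{prop}\label{prop: minimizers}
Let $B\subset\R^n$ be an open ball.
\begin{enumerate}
\item (Schoen--Uhlenbeck \cite{SchoenUhlenbeck}, Luckhaus \cite{Luckhaus}) A sequence of $\E$-minimizing maps in $B$ with bounded energy has a subsequence which converges strongly in $W^{1,2}_{\loc}(B)$ to an $\E$-minimizing map.
\item (Schoen--Uhlenbeck \cite{SchoenUhlenbeck}) There is $\epsilon_0=\epsilon_0(n,M)>0$ such that an $\E$-minimizing map $V$ in $B$ is smooth near every $y\in B$ with
$$\limsup_{r\to0}r^{2-n}E_{B_r(y)}(V)<\epsilon_0.$$
Its singular set has Hausdorff dimension at most $n-3$.
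\item (Schoen--Uhlenbeck \cite{SchoenUhlenbeckSphere}; see also Giaquinta--Sou\v cek \cite{GiaquintaSoucek}) Let $V:B\to S^m$ be $\E$-minimizing with values in $\overline{S^m_+}$. Its singular set is empty if $n\leqslant6$, discrete if $n=7$, and of Hausdorff dimension at most $n-7$ if $n\geqslant7$.
\end{enumerate}
\end{prop}

The constant in (2) does not depend on $y$, because the blow-ups of $g$ at any point converge smoothly to a flat metric. Theorem \ref{thm: low} needs only (1) and (3).

\subsection{Domain variations and monotonicity}
For $V\in W^{1,2}_{\loc}(\R^n,M)$ and a vector field $X\in C_c^\infty(\R^n,\R^n)$, put
$$I(V,X)=\int\Big(|\nabla V|^2\dv X-2\p_iX^j\langle\p_iV,\p_jV\rangle+\langle\nabla_xV,\nabla_XV\rangle\Big)\dif x.$$

\begin{lem}\label{lem: variation}
Let $V_s(x)=V(x+se^{-|x|^2/4}X(x))$, and let $B$ be a ball containing the support of $X$. Then $\frac{\textup{d}}{\textup{d}s}\big|_{s=0}\E_B(V_s)=-I(V,X)$.
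\end{lem}
\begin{proof}
Write $Y=e^{-|x|^2/4}X$. For small $|s|$, the map $x\mapsto x+sY(x)$ is a diffeomorphism of $B$. After this change of variables, $s$ appears only in smooth coefficients, and the derivative at $s=0$ is
$$\int\Big(2e^{|x|^2/4}\p_iY^j\langle\p_iV,\p_jV\rangle-|\nabla V|^2\dv(e^{|x|^2/4}Y)\Big)\dif x.$$
Now use $e^{|x|^2/4}\p_iY^j=\p_iX^j-\frac12x^iX^j$.
\end{proof}

For smooth flows the next lemma is the usual integration by parts of Struwe \cite{Struwe}. We derive it from Lemma \ref{lem: variation} in order to treat all dimensions at once.

\begin{lem}\label{lem: monotonicity}
Let $U$ be $\E$-minimizing in $\R^n$ with $\sup_{\rho>0}\rho^{2-n}E_{B_\rho}(U)<\infty$, and let $u(x,t)=U(x/\sqrt t)$. Let $\xi(x,t)$ be a smooth vector field and $\theta(x,t)$ a smooth function, both vanishing for $x$ outside a fixed ball. Then at every time $t>0$,
\begin{align}
0&=\int\Big(|\nabla u|^2\dv\xi-2\p_i\xi^j\langle\p_iu,\p_ju\rangle-2\langle\p_tu,\nabla_\xi u\rangle\Big)\dif x,\label{eq: space}\\
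\frac{\textup{d}}{\textup{d}t}\int|\nabla u|^2\theta\dif x&=\int\Big(|\nabla u|^2\p_t\theta-2\langle\p_tu,\nabla_{\nabla\theta}u\rangle-2\theta|\p_tu|^2\Big)\dif x.\label{eq: time}
\end{align}
Moreover, for $y\in\R^n$ and $T>0$, the integral $\int|\nabla u|^2G\dif x$ is non-increasing in $t\in(0,T)$, where
$$G(x,t)=(T-t)^{1-n/2}e^{-\frac{|x-y|^2}{4(T-t)}}.$$
\end{lem}

Integrated in time, \eqref{eq: space} and \eqref{eq: time} give the parabolic stationary condition of \cite{Feldman}, with equality.

\begin{proof}
By Lemma \ref{lem: variation}, $I(U,X)=0$ for all $X$. Since $\p_tu=-\frac1{2t}\nabla_xu$, rescaling this identity gives \eqref{eq: space}. Next, differentiating
$$\int|\nabla u|^2\theta\dif x=t^{n/2-1}\int|\nabla U(x)|^2\,\theta(\sqrt t\,x,t)\dif x$$
gives
$$\frac{\textup{d}}{\textup{d}t}\int|\nabla u|^2\theta\dif x=\int|\nabla u|^2\Big(\p_t\theta+\frac{(n-2)\theta+x\cdot\nabla\theta}{2t}\Big)\dif x.$$
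Subtracting \eqref{eq: space} with $\xi=\theta x/(2t)$, we obtain \eqref{eq: time}.

The energy of $U$ grows polynomially, so by a cut-off argument we may take $\theta=G$ and $\xi=\nabla G$ for $t<T$. We have
$$\p_tG+\Delta G=-\frac{G}{T-t},\qquad\p_i\p_jG=\frac{\p_iG\,\p_jG}{G}-\frac{\delta_{ij}G}{2(T-t)}.$$
Hence the sum of \eqref{eq: space} and \eqref{eq: time} is
\[
\frac{\textup{d}}{\textup{d}t}\int|\nabla u|^2G\dif x=-2\int|\p_tu+\nabla_{\nabla\log G}u|^2G\dif x\leqslant0.\qedhere
\]
\end{proof}

\section{Existence of minimizing expanders}\label{sec: existence}
Fix a regular 0-homogeneous map $u_0:\R^n\to M$. From now on $C$ denotes constants depending only on $n$, $M$ and $u_0$. By homogeneity,
\begin{equation}\label{eq: cone}
|\nabla u_0(x)|\leqslant\frac C{|x|},\qquad E_{B_\rho}(u_0)=\frac{e_0\rho^{n-2}}{n-2},\quad\text{where }e_0=\int_{\p B_1}|\nabla u_0|^2.
\end{equation}
For $R>0$, consider the class
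$$\mathcal A_R=\lbrace V\in W^{1,2}_{\loc}(\R^n,M):V=u_0\text{ a.e. outside }B_R\rbrace.$$
It contains $u_0$, so by the direct method $\E_{B_R}$ attains its minimum on $\mathcal A_R$.

\begin{prop}\label{prop: key}
Let $U_R$ be any minimizer of $\E_{B_R}$ in $\mathcal A_R$. Then for $0<\rho<R$,
$$E_{B_\rho}(U_R)\leqslant E_{B_\rho}(u_0),\qquad\int_{B_\rho}|U_R-u_0|^2\dif x\leqslant\frac12E_{B_\rho}(u_0).$$
\end{prop}
\begin{proof}
Write $V=U_R$ and $r=|x|$. Let $X=\psi(r)x$, where $\psi\geqslant0$ is smooth, compactly supported and constant near $0$. For $s>0$ the map $x\mapsto x+se^{-r^2/4}X(x)$ moves points outward along their rays. Since $u_0$ is constant on rays, the maps $V_s$ of Lemma \ref{lem: variation} belong to $\mathcal A_R$ for small $s>0$. Minimality therefore gives
\begin{equation}\label{eq: one-sided}
0\geqslant I(V,X)=\int\Big(\big((n-2)\psi+r\psi'\big)|\nabla V|^2+\big(r^2\psi-2r\psi'\big)|\p_rV|^2\Big)\dif x.
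\end{equation}
By mollification and dominated convergence, \eqref{eq: one-sided} also holds for the non-increasing Lipschitz function
$$\psi(r)=\begin{cases}\rho^{2-n},&r\leqslant\rho;\\ r^{2-n},&\rho\leqslant r\leqslant R;\\ r^{2-n}(R+1-r)_+,&r\geqslant R.\end{cases}$$
The coefficient of $|\nabla V|^2$ is then $(n-2)\rho^{2-n}$ on $B_\rho$, is $-r^{3-n}$ on $B_{R+1}\setminus B_R$, and is zero elsewhere. The coefficient of $|\p_rV|^2$ is at least $r^2\psi$. As $V=u_0$ outside $B_R$, we obtain
\begin{equation}\label{eq: key}
\frac{n-2}{\rho^{n-2}}E_{B_\rho}(V)+\int_{B_R\setminus B_\rho}r^{4-n}|\p_rV|^2\dif x\leqslant\int_{B_{R+1}\setminus B_R}r^{3-n}|\nabla u_0|^2\dif x=e_0.
\end{equation}
By \eqref{eq: cone}, this contains the first assertion.

For the second, note that $V$ is locally absolutely continuous on almost every open ray, with $V(R\omega)=u_0(\omega)$. The Cauchy--Schwarz inequality and \eqref{eq: key}, with $a$ in place of $\rho$, show that for almost every $a\in(0,R)$,
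$$\int_{\p B_1}|V(a\omega)-u_0(\omega)|^2\dif\omega\leqslant\Big(\int_a^Rr^{-3}\dif r\Big)\int_{B_R\setminus B_a}r^{4-n}|\p_rV|^2\dif x\leqslant\frac{e_0}{2a^2}.$$
Multiply by $a^{n-1}$, integrate over $(0,\rho)$ and use \eqref{eq: cone} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: general}]
Choose a minimizer $U_R$ for each $R$. By Proposition \ref{prop: key}, Proposition \ref{prop: minimizers}(1) and a diagonal argument, $U_R$ converges in $W^{1,2}_{\loc}(\R^n)$ to an $\E$-minimizing map $U$ along some sequence $R\to\infty$. Since $U$ solves \eqref{eq: expander} weakly, $u(x,t)=U(x/\sqrt t)$ solves \eqref{eq: flow} weakly.

The bounds of Proposition \ref{prop: key} pass to $U$ for all $\rho>0$, and rescaling them gives \eqref{eq: initial}. By \eqref{eq: initial}, as $t\to0$ the maps $u(\cdot,t)$ converge to $u_0$ in $L^2(B_\rho)$ and weakly in $W^{1,2}(B_\rho)$. Their energies do not exceed that of the limit, so the convergence is strong. Lemma \ref{lem: monotonicity} applies and gives the parabolic stationary condition. Also, \eqref{eq: time} with $\theta=\varphi(x)^2$ and $\varphi\in C_c^\infty(\R^n)$ gives
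$$\frac{\textup{d}}{\textup{d}t}\int|\nabla u|^2\varphi^2\dif x+\int|\p_tu|^2\varphi^2\dif x\leqslant4\int|\nabla u|^2|\nabla\varphi|^2\dif x.$$
Hence $u\in W^{1,2}_{\loc}(\R^n\times[0,\infty))$, with trace $u_0$. This proves (1). We prove (2) in three steps.

\begin{claim}\label{claim: energy}
For $y\neq0$ and $r,t\in(0,1]$, we have $r^{2-n}E_{B_r(y)}(u(\cdot,t))\leqslant C|y|^{-2}$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim: energy}]
Take $T=t+r^2\leqslant2$ in Lemma \ref{lem: monotonicity}, so that $G(\cdot,t)\geqslant e^{-1/4}r^{2-n}$ on $B_r(y)$. By monotonicity,
$$e^{-1/4}r^{2-n}E_{B_r(y)}(u(\cdot,t))\leqslant\lim_{s\to0}\int|\nabla u(x,s)|^2G(x,s)\dif x=\int|\nabla u_0|^2G(x,0)\dif x.$$
The equality follows from the strong local convergence, since \eqref{eq: initial} controls the tails uniformly in $s$. Now use $|\nabla u_0|^2\leqslant C|x|^{-2}$. The region $|x|\geqslant|y|/2$ contributes at most $C|y|^{-2}$, because $\int G(x,0)\dif x=(4\pi)^{n/2}T$. So does the region $|x|<|y|/2$, because there $G(x,0)\leqslant T^{1-n/2}e^{-|y|^2/(16T)}\leqslant CT|y|^{-n}$.
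\end{proof}

Claim \ref{claim: energy} at $t=1$ and Proposition \ref{prop: minimizers}(2) show that the singular set of $U$ is compact and of dimension at most $n-3$.

\begin{claim}\label{claim: gradient}
There is $R_0>0$ such that $u$ is smooth and $|\nabla u(x,t)|\leqslant C/|x|$ in the region $|x|>R_0\sqrt t$, $t>0$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim: gradient}]
By self-similarity it suffices to estimate $\nabla U(x_0)$ for large $|x_0|$. We use the point selection argument of Schoen \cite{Schoen} and Struwe \cite{Struwe}. Write $P_r(x,t)=\bar B_r(x)\times[t-r^2,t]$. For large $|x_0|$, the flow is smooth near $P_{1/2}(x_0,1)$. Choose $\sigma\in[0,1/2]$ to maximize
$$\big(\tfrac12-\sigma\big)\max_{P_\sigma(x_0,1)}|\nabla u|.$$
We may assume that this maximum is positive, as otherwise $\nabla U(x_0)=0$. Let $\lambda=\max_{P_\sigma(x_0,1)}|\nabla u|$ be attained at $z$, and put $d=\frac12(\frac12-\sigma)$. Comparing $\sigma$ with $0$ and with $\sigma+d$, we get
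$$|\nabla U(x_0)|\leqslant4d\lambda,\qquad|\nabla u|\leqslant2\lambda\ \text{ on }P_d(z)\subset P_{\sigma+d}(x_0,1).$$
Let $r=\min(d,1/\lambda)$. On $P_r(z)$ the Bochner formula gives
$$(\p_t-\Delta)|\nabla u|^2\leqslant C|\nabla u|^4\leqslant Cr^{-2}|\nabla u|^2.$$
By the mean value inequality for subsolutions of the heat equation and Claim \ref{claim: energy},
$$\min(d\lambda,1)^2=r^2\lambda^2\leqslant Cr^{-n}\int_{P_r(z)}|\nabla u|^2\dif x\dif t\leqslant C|x_0|^{-2}.$$
For large $|x_0|$ the right side is less than $1$. Then $d\lambda\leqslant C/|x_0|$, and the claim follows.
\end{proof}

\begin{claim}\label{claim: smooth}
The map $u$ is smooth up to $t=0$ near every point $(x_0,0)$ with $x_0\neq0$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim: smooth}]
Let $B=B_{|x_0|/2}(x_0)$. By Claim \ref{claim: gradient}, $u$ is smooth with bounded spatial gradient on $B\times(0,\tau)$ for some $\tau>0$. For $t>0$ set
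$$w=u-u_0,\qquad F=\Delta u_0+A_u(\nabla u,\nabla u),$$
and extend both by zero to $Q=B\times(-\tau,\tau)$. Since $w(\cdot,t)\to0$ in $L^2(B)$ as $t\to0$, the equation $(\p_t-\Delta)w=F$ holds in $Q$ in the sense of distributions.

The space $\mathcal L=\bigcap_{1<p<\infty}L^p_{\loc}(Q)$ is closed under products. Suppose that the spatial derivatives $w,\nabla w,\dots,\nabla^{k+1}w$ lie in $\mathcal L$, as is the case for $k=0$. By the chain rule, $(\p_t-\Delta)\nabla^kw=\nabla^kF\in\mathcal L$. Interior $L^p$ regularity for the heat equation \cite[Chapter VII]{Lieberman} then gives $\nabla^{k+2}w\in\mathcal L$ and $\p_t\nabla^kw\in\mathcal L$. By induction and the Sobolev embedding, every $\nabla^kw$ is continuous on $Q$. For $t>0$, equation \eqref{eq: flow} expresses each $\p_t^j\nabla^ku$ as a smooth function of $u$ and its spatial derivatives. Hence all derivatives of $u$ extend continuously to $B\times[0,\tau)$.
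\end{proof}

This proves (2). For (3) we rescale, as in \cite{GermainRupflin,Li}. If $u$ does not depend on $t$, then $U=u_0$ by \eqref{eq: initial}, so $u_0$ is $\E$-minimizing. Given $\rho,\mu>0$ and $v\in\mathcal A_\rho$, compare $u_0$ with $v(\cdot/\mu)$ to get
$$\int_{B_\rho}\big(|\nabla v|^2-|\nabla u_0|^2\big)e^{\mu^2|x|^2/4}\dif x\geqslant0.$$
Letting $\mu\to0$ shows that $u_0$ is energy minimizing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: low} and Theorem \ref{thm: high}]
Take $M=S^m$. Since $u_0$ has values in $\overline{S^m_+}$, the reflection $(V',V_{m+1})\mapsto(V',|V_{m+1}|)$ maps $\mathcal A_R$ to itself, and it preserves $\E_{B_R}$. In the proof of Theorem \ref{thm: general} we may therefore choose each $U_R$ with values in $\overline{S^m_+}$. The limit $U$ then has values in $\overline{S^m_+}$, and Proposition \ref{prop: minimizers}(3) applies to it on every ball.

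If $n\leqslant6$, then $U$ is smooth. So $u$ is smooth for $t>0$, and by Theorem \ref{thm: general}(2) it is smooth on $\R^n\times[0,\infty)\setminus\lbrace(0,0)\rbrace$. If $n\geqslant7$, the compact singular set of $U$ has dimension at most $n-7$; for $n=7$ it is discrete, hence finite. The remaining assertions are parts (1)--(3) of Theorem \ref{thm: general}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bethuel} F. Bethuel, \emph{The approximation problem for Sobolev maps between two manifolds}, Acta Math. \textbf{167} (1991), 153--206.

\bibitem{Coron} J.-M. Coron, \emph{Nonuniqueness for the heat flow of harmonic maps}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{7} (1990), 335--344.

\bibitem{Deruelle} A. Deruelle, \emph{A relative entropy for expanders of the harmonic map flow}, Comm. Partial Differential Equations \textbf{44} (2019); arXiv:1807.00140.

\bibitem{DeruelleLamm} A. Deruelle and T. Lamm, \emph{Existence of expanders of the harmonic map flow}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{54} (2021); arXiv:1801.08012.

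\bibitem{Ding} Q. Ding, \emph{Minimal cones and self-expanding solutions for mean curvature flows}, Math. Ann. \textbf{376} (2020), 359--405.

\bibitem{Feldman} M. Feldman, \emph{Partial regularity for harmonic maps of evolution into spheres}, Comm. Partial Differential Equations \textbf{19} (1994), 761--790.

\bibitem{GermainGhoulMiura} P. Germain, T.-E. Ghoul and H. Miura, \emph{On uniqueness for the harmonic map heat flow in supercritical dimensions}, Comm. Pure Appl. Math. \textbf{70} (2017), 2247--2299.

\bibitem{GermainRupflin} P. Germain and M. Rupflin, \emph{Selfsimilar expanders of the harmonic map flow}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{28} (2011), 743--773.

\bibitem{GiaquintaSoucek} M. Giaquinta and J. Sou\v cek, \emph{Harmonic maps into a hemisphere}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{12} (1985), 81--90.

\bibitem{HKW} S. Hildebrandt, H. Kaul and K.-O. Widman, \emph{An existence theorem for harmonic mappings of Riemannian manifolds}, Acta Math. \textbf{138} (1977), 1--16.

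\bibitem{Ilmanen} T. Ilmanen, \emph{Lectures on mean curvature flow and related equations}, ICTP, Trieste, 1995; arXiv:2601.21952.

\bibitem{JagerKaul} W. J\"ager and H. Kaul, \emph{Uniqueness and stability of harmonic maps and their Jacobi fields}, Manuscripta Math. \textbf{28} (1979), 269--291.

\bibitem{Jost} J. Jost, \emph{Ein Existenzbeweis f\"ur harmonische Abbildungen, die ein Dirichletproblem l\"osen, mittels der Methode des W\"armeflusses}, Manuscripta Math. \textbf{34} (1981), 17--25.

\bibitem{Li} X. Li, \emph{Existence of expanding harmonic map flows to hemispheres}, arXiv:2602.08932 (2026).

\bibitem{Lieberman} G. M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{LinWang} F. Lin and C. Wang, \emph{Harmonic and quasi-harmonic spheres}, Comm. Anal. Geom. \textbf{7} (1999), 397--429.

\bibitem{LinWangBook} F. Lin and C. Wang, \emph{The analysis of harmonic maps and their heat flows}, World Scientific, 2008.

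\bibitem{Luckhaus} S. Luckhaus, \emph{Partial H\"older continuity for minima of certain energies among maps into a Riemannian manifold}, Indiana Univ. Math. J. \textbf{37} (1988), 349--367.

\bibitem{Schoen} R. Schoen, \emph{Analytic aspects of the harmonic map problem}, in Seminar on nonlinear partial differential equations, Math. Sci. Res. Inst. Publ. 2, Springer, 1984, 321--358.

\bibitem{SchoenUhlenbeck} R. Schoen and K. Uhlenbeck, \emph{A regularity theory for harmonic maps}, J. Differential Geom. \textbf{17} (1982), 307--335.

\bibitem{SchoenUhlenbeckSphere} R. Schoen and K. Uhlenbeck, \emph{Regularity of minimizing harmonic maps into the sphere}, Invent. Math. \textbf{78} (1984), 89--100.

\bibitem{Struwe} M. Struwe, \emph{On the evolution of harmonic maps in higher dimensions}, J. Differential Geom. \textbf{28} (1988), 485--502.

\bibitem{StruweQuestion} M. Struwe, \emph{Geometric evolution problems}, in Nonlinear partial differential equations in differential geometry, IAS/Park City Math. Ser. 2, Amer. Math. Soc., 1996, 257--339.

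\end{thebibliography}
\end{document}
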